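\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{THM}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\bbN}{\mathbb N}
\newcommand{\bbC}{\mathbb C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\fc}{\mathfrak c}
\newcommand{\e}{\varepsilon}
\newcommand{\cstar}{$\mathrm{C}^*$}
\newcommand{\cst}{\mathrm{C}^*}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Ell}{Ell}
\DeclareMathOperator{\Cu}{Cu}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
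\DeclareMathOperator{\wDiv}{wDiv}

\begin{document}

\title{Nonseparable replicas and $\cZ$-stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A replica of a separable \cstar-algebra $A$ is an inductive limit of copies of $A$ along embeddings approximately unitarily equivalent to isomorphisms. For every unital, simple, nuclear, infinite-dimensional $A$ we determine the number of replicas in every uncountable density character $\kappa$. It is $2^\kappa$ if $\kappa\leq 2^{\aleph_0}$ or $A$ absorbs the Jiang--Su algebra $\cZ$, and it is zero otherwise. Hence $\cZ$-stability is equivalent to an upward L\"owenheim--Skolem property. This answers a question of Farah and Manhal for all Elliott invariants up to the continuum, and for those of $\cZ$-stable algebras in all cardinalities. We also find a simple AH algebra whose Cuntz semigroup is not realized by any unital \cstar-algebra larger than the continuum.
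\end{abstract}

\maketitle

Glimm's classification of UHF algebras, like the Elliott programme that grew out of it, is concerned with separable algebras. Dixmier asked what survives without separability (\cite{Dix}), and the answer turned out to be `very little' (\cite{FK1}). In every uncountable density character $\kappa$, Farah and Katsura found $2^\kappa$ simple AF algebras with the Elliott invariant and the Cuntz semigroup of the CAR algebra (\cite{FK2}). Farah and Manhal obtained as many algebras with the Elliott invariant of any UHF algebra that absorbs some $M_{p^\infty}$. They asked whether \emph{every} simple, nuclear, separable \cstar-algebra shares its Elliott invariant with $2^\kappa$ simple nuclear \cstar-algebras of density character $\kappa$ (\cite[\S 6]{FM}). They singled out the Jiang--Su algebra $\cZ$ (\cite{JS}), and noted that for the algebras of R\o rdam (\cite{Ror2}) and Villadsen (\cite{Vil1}) they did not know of even one such algebra.

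The examples in \cite{FK2} and \cite{FM} resemble their separable prototypes in a sense much stronger than having the same invariant. Call $B$ a \emph{replica} of a separable \cstar-algebra $A$ if $B$ has an upward directed family of \cstar-subalgebras with dense union, each isomorphic to $A$, such that every inclusion between two of them is approximately unitarily equivalent to an isomorphism. For example, every unital inductive limit of full matrix algebras is a replica of a separable UHF algebra, and $\bigotimes_\kappa D$ is a replica of $D$ if $D$ is strongly self-absorbing (\cite{TW}). Neither K-theory, nor traces, nor the Cuntz semigroup can distinguish $A$ from its replicas. We write $\fc=2^{\aleph_0}$.

\begin{THM}\label{T.1}
Suppose that $A$ is a unital, simple, nuclear, separable, infinite-dimensional \cstar-algebra and $\kappa$ is an uncountable cardinal. Up to isomorphism, the number of replicas of $A$ of density character $\kappa$ is
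\[
\begin{cases}
2^\kappa, &\text{if $\kappa\leq\fc$ or $A\cong A\otimes\cZ$},\\
0, &\text{otherwise}.
\end{cases}
\]
In particular, $A$ is $\cZ$-stable if and only if it has a replica of cardinality greater than~$\fc$.
\end{THM}

Thus the regularity hypothesis of the classification programme can be read off from the possible cardinalities of replicas. Applied to $\bigotimes_{\fc^+}D$, the last assertion specializes to Winter's theorem that strongly self-absorbing \cstar-algebras are $\cZ$-stable (\cite{Win}). Nuclearity is used only in the last step of the proof. The existence part holds for all separable \cstar-algebras that are not of type I (Theorem~\ref{T.many}), and every unital, simple, separable \cstar-algebra with a replica larger than $\fc$ is tracially $\cZ$-absorbing (Theorem~\ref{T.stable}).

The first part of the next theorem addresses the question of Farah and Manhal. The second part shows that, once the Cuntz semigroup is added to the invariant, the continuum is the exact threshold even among algebras that are not replicas.

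\begin{THM}\label{T.2}
\begin{enumerate}
\item Suppose that $A$ is a simple, nuclear, separable \cstar-algebra and $\kappa$ is uncountable. If $\kappa\leq\fc$ or $\Ell(A)\cong\Ell(A\otimes\cZ)$, then there are $2^\kappa$ nonisomorphic simple nuclear \cstar-algebras of density character $\kappa$ with the same Elliott invariant as $A$.
\item There is a unital, simple, separable, infinite-dimensional AH algebra $V$ such that every unital \cstar-algebra $B$ with $(\Cu(B),[1])\cong(\Cu(V),[1])$ has cardinality $\fc$. The same holds for every simple unital $B$ elementarily equivalent to $V$.
\end{enumerate}
\end{THM}

For unital $A$ we have $\Ell(A)\cong \Ell(A\otimes\cZ)$ whenever $K_0(A)$ is weakly unperforated (\cite{GJS}). The question therefore has a positive answer for $\cZ$ and for R\o rdam's algebra\footnote{This algebra contains an infinite projection, hence its $K_0$ group is equal to its positive cone.} in all cardinalities, and for Villadsen's algebras up to $\fc$. For the bare Elliott invariant, the case in which $K_0(A)$ is not weakly unperforated and $\kappa>\fc$ remains open (see \S\ref{S.concluding}).

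Replicas of size at most $\fc$ are obtained by adjoining to $A$ certain oscillating Borel functions of its elements, each of which splits one pure state into a prescribed compact space of pure states. In a replica larger than $\fc$, the pigeonhole principle provides distinct elements that are conjugate by central sequences, and we convert these into Cuntz comparison. Characters of the central sequence algebra were proposed as the obstruction to $\cZ$-stability in \cite{KR}, and a proof of this criterion has recently been announced in \cite{OAI}. Our argument also works with central sequences, but it does not use that criterion.

\section{Replicas}\label{S.replicas}

In this section we fix the notation and record two basic facts. We write $G\Subset X$ if $G$ is a finite subset of $X$, and $a\approx_\e b$ if $\|a-b\|<\e$; for tuples this is understood coordinatewise. A unitary $u$ is \emph{$(G,\e)$-central} if $\|[u,a]\|<\e$ for all $a\in G$. Cuntz subequivalence is denoted $\precsim$, and $[a]$ is the class of $a$ in the Cuntz semigroup. Note that the density character of a \cstar-algebra exceeds $\fc$ if and only if its cardinality does.

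For separable \cstar-algebras $C\subseteq D$ we write $C\sqsubseteq D$ if the inclusion is approximately unitarily equivalent, via unitaries in the multiplier algebra of $D$, to an isomorphism from $C$ onto $D$. This relation is clearly transitive.

\begin{lemma}\label{L.intertwining}
We have $C\sqsubseteq D$ if and only if for all $G\Subset C$, $H\Subset D$, and $\e>0$ there is a $(G,\e)$-central unitary multiplier $u$ of $D$ such that $\dist(u^*bu,C)<\e$ for all $b\in H$.
\end{lemma}

\begin{proof}
The converse implication is the one-sided intertwining argument, \cite[Proposition~2.3.5]{Ror1}. For the direct implication, let $\theta\colon C\to D$ be an isomorphism approximately unitarily equivalent to the inclusion. Choose a unitary $v$ such that $vav^*\approx_{\e/2}\theta(a)$ for $a\in G$, and then a unitary $v'$ with the same property for $a\in G\cup\theta^{-1}[vHv^*]$. Then $u=v^*v'$ is as required.
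\end{proof}

\begin{lemma}\label{L.invariants}
A replica of $A$ has the same Elliott invariant and the same Cuntz semigroup as $A$. If $A$ is simple, nuclear, or unital, then so is each of its replicas.
\end{lemma}

\begin{proof}
Approximately unitarily equivalent maps agree on K-theory, traces, and $\Cu$, and these functors are continuous (see \cite{Ror1} and \cite{APT}). Simplicity and nuclearity pass to inductive limits. If $A$ is unital, then so are all connecting maps.
\end{proof}

\section{Splitting pure states}\label{S.splitting}

In this section we construct replicas of density character at most $\fc$. Controlling extensions of pure states in order to build nonseparable \cstar-algebras is an idea from \cite{AW} and \cite{FH}. New generators that decompose into a sum over `shells' and a rank-one defect were recently used, for the CAR algebra and for a different purpose, in \cite{Tan}.

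Fix a separable \cstar-algebra $A$ that is not of type I. By Glimm's theorem (\cite[\S 6.8]{Ped}) it has inequivalent irreducible representations $\pi_x$ on Hilbert spaces $H_x$, for $x\in\fc$, all with the same kernel. Hence no $\pi_x[A]$ contains a nonzero compact operator. We extend $\pi_x$ normally to $A^{**}$, and for $B\subseteq A^{**}$ we write $\tilde B=B+\bbC 1$. Fix a unit vector $\xi_x\in H_x$, with the associated state $\phi_x$ and rank-one projection $p_x$. The index $x$ will be suppressed whenever possible.

There is a positive contraction $h\in A$ such that $\phi$ is the only state of $A$ whose value at $h$ is $1$ (see \cite{AAP}).\footnote{Take $h=(1-b)^{1/2}e(1-b)^{1/2}$, where $e\in A$ is a positive contraction with $\phi(e)=1$ and $b$ is a strictly positive contraction in $\{a\in \tilde A\mid \phi(a^*a)=\phi(aa^*)=0\}$.} The eigenspace of $\pi(h)$ for the eigenvalue $1$ is $\bbC\xi$. As $p\notin\pi[A]$, the point $1$ is not isolated in the spectrum of $\pi(h)$. Choose disjoint closed intervals $I_1<I_2<\dots$ in $(0,1)$ that converge to $1$, each with a point of this spectrum in its interior. Let $g_k$ be a positive contraction obtained by applying to $h$ a continuous function supported in $I_k$ and equal to $1$ near that point. Similarly, obtain $h_n$ from a function that is equal to $1$ on $[\min I_n,1]$ and vanishes on $[0,\max I_{n-1}]$, where $I_0=\{0\}$. Then the $g_k$ are orthogonal, each $\pi(g_k)$ fixes a unit vector $\zeta_k$, and $h_ng_k$ is $g_k$ if $k\geq n$ and $0$ otherwise. The choice of $h$ and weak$^*$-compactness of the state space of $\tilde A$ give the excision formula
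\begin{equation}\label{Eq.excision}
\lim_n\|ah_n\|=\|\pi(a)\xi\|\quad\text{for all } a\in\tilde A.
\end{equation}

If $\rho$ is a representation of $A$ on $K$, then $\rho(h_{x,n})$ converges strongly to a projection $P_x$ such that $P_x\rho(a)P_x=\phi_x(a)P_x$. The subrepresentation generated by $P_xK$ is therefore $\pi_x\otimes 1$, acting on $H_x\otimes P_xK$. In particular, $P_x\neq0$ if and only if $\rho$ contains~$\pi_x$.

\begin{definition}
A \emph{star} is a compact set $Y\subseteq[0,1]^\bbN$ with more than one point such that $tY\subseteq Y$ for $0\leq t\leq 1$. Let $I(Y)=\{f\in C(Y)\mid f(0)=0\}$.

Suppose that $X\subseteq\fc$ and that a star $Y_x$ is given for every $x\in X$. Fix a sequence $(y_k)$ in $Y_x$ all of whose tails are dense. For $f\in I(Y_x)$ let $\gamma_{x,k}(f)\in A$ be the result of applying the function $t\mapsto f(ty_k)$ to $g_{x,k}$. The strong sum
\[
\textstyle\gamma_x(f)=\sum_k\gamma_{x,k}(f)
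\]
defines a $^*$-homomorphism $\gamma_x\colon I(Y_x)\to A^{**}$. For $Z\subseteq X$ let $B_Z$ be the \cstar-algebra generated by $A$ and the ranges of $\gamma_z$, for $z\in Z$.
\end{definition}

We have $\gamma(f)h_n=h_n\gamma(f)=\sum_{k\geq n}\gamma_k(f)$. Hence for every representation $\rho$ of $B_Z$ and every $x\in Z$,
\begin{equation}\label{Eq.defect}
\textstyle\rho(\gamma_x(f))=\sum_k\rho(\gamma_{x,k}(f))+R_x(f),
\end{equation}
where $R_x(f)=P_x\rho(\gamma_x(f))$ is a possibly degenerate representation of $I(Y_x)$ on the range of $P_x$.

\begin{lemma}\label{L.reps}
Suppose that $x\in Z\subseteq X$. For every $y\in Y_x$ there is an irreducible representation $\rho_y$ of $\tilde B_Z$ on $H_x$ that agrees with $\pi_x$ on $B_{Z\setminus\{x\}}$ and satisfies
\[
\rho_y(\gamma_x(f))=\pi_x(\gamma_x(f))+f(y)p_x.
\]
It annihilates every $b\in\tilde B_Z$ for which $\pi_x(b)$ is compact. Every irreducible representation of $B_Z$ whose restriction to $A$ contains $\pi_x$ is equivalent to some $\rho_y$.
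\end{lemma}

\begin{proof}
Let $\rho$ be a representation on $K$ with $P_x\neq 0$. For $z\neq x$ the projection $P_z$ vanishes on $H_x\otimes P_xK$. By \eqref{Eq.defect} this subspace is invariant, $B_{Z\setminus\{x\}}$ acts on it by $\pi_x\otimes1$, and $\gamma_x(f)$ acts on it as
\[
\pi_x(\gamma_x(f))\otimes 1+p_x\otimes R_x(f).
\]
If $\rho$ is irreducible, then the range of $R_x$ is commutative and has trivial commutant. Thus $P_x$ has rank one and $R_x$ is the evaluation at a point of $Y_x$. This proves the last assertion.

Now fix $y\in Y_x$. Let $\psi$ be a cluster point of the states $\langle\pi_x(\cdot)\zeta_k,\zeta_k\rangle$ of $\tilde B_Z$, taken along a subsequence on which $y_k\to y$. Since $\pi_x(\gamma_x(f))\zeta_k=f(y_k)\zeta_k$, we have $\psi(|\gamma_x(f)-f(y)|^2)=0$. Also $\psi(h_x)=1$. Hence the GNS vector $\eta$ of $\psi$ satisfies $P_x\eta=\eta$ and $R_x(f)\eta=f(y)\eta$, and by the first paragraph the GNS representation is the required $\rho_y$. The $\zeta_k$ are orthonormal, so $\psi$ vanishes on the ideal $\{b\mid \pi_x(b)\text{ is compact}\}$, and so does $\rho_y$.
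\end{proof}

Note that $\rho_0=\pi_x$ and that $y\mapsto\rho_y(b)$ is norm-continuous for every $b$.

\begin{proposition}\label{P.extensions}
Suppose that $Z\subseteq X$. For every pure state $\psi$ of $B_Z$, the space of its pure extensions to $B_X$ is either a singleton or homeomorphic to $Y_x$ for some $x\in X\setminus Z$. Every $Y_x$ with $x\in X\setminus Z$ occurs in this way.
\end{proposition}

\begin{proof}
Let $\sigma$ be the GNS representation of $\psi$. Assume first that its restriction to $A$ contains no $\pi_x$ with $x\in X\setminus Z$. The GNS space of any extension of $\psi$ includes the space of $\sigma$, on which $P_x$ vanishes for $x\in X\setminus Z$. By \eqref{Eq.defect} this subspace is $B_X$-invariant and the action of $B_X$ on it is determined by $\sigma$. Thus the extension is unique.

Otherwise the restriction contains $\pi_x$ for some $x\in X\setminus Z$. By \eqref{Eq.defect} the corresponding subspace is $B_Z$-invariant, hence $\psi=\langle\pi_x(\cdot)\eta,\eta\rangle$ for a unit vector $\eta\in H_x$. By Lemma~\ref{L.reps}, every pure extension of a state of this form is a vector state of some $\rho_y$. As $\pi_x$ is irreducible on $A$, the vector is a multiple of $\eta$. The pure extensions are therefore exactly the states $\langle\rho_y(\cdot)\eta,\eta\rangle$, for $y\in Y_x$. They depend continuously on $y$. They are distinct, as is seen by evaluating at $a^*\gamma_x(f)a$ for $a\in A$ such that $\pi_x(a)\eta=\xi_x$.
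\end{proof}

\begin{proposition}\label{P.absorb}
If $Z\subseteq X$ is countable and $x\in Z$, then $B_{Z\setminus\{x\}}\sqsubseteq B_Z$.
\end{proposition}

We fix such $Z$ and $x$ and begin with a lemma. It is a relative of the uniqueness theorem of Dadarlat and Eilers (\cite{DE}), and it has a short direct proof.

\begin{lemma}\label{L.Voiculescu}
For all $G_0\Subset B_{Z\setminus\{x\}}$, $F\Subset I(Y)$, and $\e>0$ there is a unitary $w\in 1+\cK(H)\otimes I(Y)$ such that $w(y)^*\rho_y(b)w(y)\approx_{7\e}\pi(b)$ for all $y\in Y$ and all $b\in G=G_0\cup\gamma[F]$.
\end{lemma}

\begin{proof}
We first treat the commutative part of the problem.

\begin{claim}
There are $y^1,\dots,y^m\in Y$ and a continuous map $v\colon Y\to \mathrm U(m+1)$ with $v(0)=1$ such that $D_y(f)=\diag(f(y),f(y^1),\dots,f(y^m))$ satisfies
\[
v(y)^*D_y(f)v(y)\approx_\e D_0(f)\quad\text{for all $y\in Y$ and $f\in F$}.
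\]
\end{claim}

\begin{proof}
Let $\delta=\e/11$. Choose points $q_1,\dots,q_l$ in $Y$ and a partition of unity $\lambda_1,\dots,\lambda_l$ such that $\lambda_i(y)>0$ implies $f(y)\approx_\delta f(q_i)$ for $f\in F$. Choose $J$ such that $|t-t'|\leq 1/J$ implies $f(ty)\approx_\delta f(t'y)$ for all $y\in Y$ and $f\in F$. Let the list $y^1,\dots,y^m$ consist of $J$ copies of $q_1,\dots,q_l$, so that $\bbC^{m+1}=\bbC\oplus\bigoplus_{j<J}\bbC^l$. For $j<J$ let $\eta_j(y)$ be the unit vector $(\lambda_i(jy/J)^{1/2})_i$ in the $j$th copy of $\bbC^l$, and let $\eta_J(y)$ be the first basis vector.

Then $D_y(f)$ is within $2\delta$ of the operator that multiplies $\eta_j(y)$ by $f(jy/J)$, for $j\leq J$, and acts on the orthogonal complement of these vectors as the compression of $D_0(f)$. The same is true for $D_0(f)$, except that $\eta_J(y)$ is multiplied by $f(0)$. Let $s(y)$ be the unitary that sends $\eta_j(y)$ to $\eta_{j+1}(y)$, with indices taken modulo $J+1$, and fixes the complement. Then $\|s(y)^*D_y(f)s(y)-D_0(f)\|\leq 5\delta$, and $v(y)=s(y)s(0)^*$ is as required.
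\end{proof}

Let $\sigma=\bigoplus_{i}\rho_{y^i}$ and $\sigma_y=\rho_y\oplus\sigma$. On $H\otimes\bbC^{m+1}$ we have $\sigma_y(b)=\pi(b)\otimes1$ for $b\in G_0$ and
\[
\sigma_y(\gamma(f))=\pi(\gamma(f))\otimes 1+p\otimes D_y(f).
\]
Take a finite-rank positive contraction $e$ on $H$ with $ep=p$, from an approximate unit quasicentral for $\pi[G]$. With $e=\sum_t tE_t$ its spectral decomposition, let
\[
\textstyle w'(y)=\sum_t E_t\otimes v(ty).
\]
Then $w'(y)-1$ has finite rank, $w'(0)=1$, and
\[
w'(y)^*(p\otimes D_y(f))w'(y)=p\otimes v(y)^*D_y(f)v(y).
\]
The function $v(ty)$ is a uniform limit of polynomials in $t$ with coefficients in $C(Y,M_{m+1})$. Hence, if $e$ is sufficiently central, then $w'(y)$ commutes with $\pi[G]\otimes1$ up to $\e$ for all $y$. It follows that $w'(y)^*\sigma_y(b)w'(y)\approx_{2\e}\sigma_0(b)$ for $b\in G$.

It remains to remove $\sigma$. By Lemma~\ref{L.reps} and Voiculescu's theorem (\cite[\S 1.7]{BO}), some unitary $U$ intertwines $\pi$ with $\pi\oplus\sigma^\infty$ up to $\e$ on $G$. Inserting one more copy of $\sigma$ far out in this direct sum gives a unitary $S$ that intertwines $(\pi\oplus\sigma^\infty)\oplus\sigma$ with $\pi\oplus\sigma^\infty$ and moves $U\xi$ as little as we like. Then $W=U^*S(U\oplus1)$ satisfies $W\sigma_0(b)W^*\approx_{2\e}\pi(b)$ for $b\in G$, and $W(p\oplus0)W^*$ is as close to $p$ as we like. We may therefore assume $W\sigma_y(b)W^*\approx_{3\e}\rho_y(b)$ for all $y\in Y$ and $b\in G$. Let $w(y)=Ww'(y)W^*$.
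\end{proof}

\begin{proof}[Proof of Proposition~\ref{P.absorb}]
Let $B_\infty=\ell_\infty(\tilde B_Z)/c_0(\tilde B_Z)$. For $f\in I(Y)$ let $\tau(f)\in B_\infty$ be the class of the sequence $(\gamma(f)h_n)_n$. Then $\tau$ is a $^*$-homomorphism and $\tau(f)h_l=\tau(f)$ for all $l$. Write $\hat a=\pi(a)\xi$ for $a\in\tilde A$. By Kadison's transitivity theorem every vector in $H$ has this form, and by \eqref{Eq.excision}
\begin{equation}\label{Eq.tau}
\|a\tau(f)\|\leq\|\hat a\|\,\|f\|.
\end{equation}
Since $\pi(h_l)\hat a\to\phi(a)\xi$, this gives $h_la\tau(f)\to\phi(a)\tau(f)$, and therefore $\tau(f')a\tau(f)=\phi(a)\tau(f'f)$. Hence there is a $^*$-homomorphism $\Phi\colon\cK(H)\otimes I(Y)\to B_\infty$ such that
\[
\Phi(\langle\cdot,\hat c\rangle\hat a\otimes f)=a\tau(f)c^*.
\]

With $\rho(b)$ denoting the function $y\mapsto\rho_y(b)$, we claim that $b\Phi(T)=\Phi(\rho(b)T)$ for all $b\in B_Z$ and all $T$. This is clear for $b\in A$. For $b=\gamma_z(f')$ write
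\[
\textstyle ba\tau(f)=\sum_{k<l}\gamma_{z,k}(f')a\tau(f)+bh_{z,l}a\tau(f)
\]
and let $l\to\infty$. By \eqref{Eq.tau}, the first term converges to $c\tau(f)$, where $\hat c=\pi(b)\hat a$. If $z\neq x$, then $\pi(h_{z,l})\hat a\to0$ and the second term converges to $0$. If $z=x$, then it converges to $\phi(a)\tau(f'f)$. In both cases the result agrees with the definition of $\rho_y$, and the claim follows.

Take $w$ as in Lemma~\ref{L.Voiculescu} and consider the unitary $u=1+\Phi(w-1)$. For $b\in B_Z$ we have
\[
u^*bu-b=\Phi(w^*\rho(b)w-\rho(b)).
\]
Thus $u$ is $(G_0,7\e)$-central. For $f\in F$ we have $u^*\gamma(f)u\approx_{7\e}\gamma(f)-\tau(f)$, and the right-hand side is represented by the sequence $(\sum_{k<n}\gamma_k(f))_n$ of elements of $A$. Lift $u$ to a sequence of unitaries in $\tilde B_Z$. Since $G_0$, $F$, and $\e$ were arbitrary, and $B_Z$ is generated by $B_{Z\setminus\{x\}}$ and the range of $\gamma$, Lemma~\ref{L.intertwining} applies.
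\end{proof}

\section{Non-classification}\label{S.many}

This section contains the existence half of Theorem~\ref{T.1}.

\begin{theorem}\label{T.many}
Suppose that $A$ is a separable \cstar-algebra that is not of type I and $\kappa$ is uncountable. If $\kappa\leq\fc$ or $A\cong A\otimes\cZ$, then $A$ has $2^\kappa$ nonisomorphic replicas of density character $\kappa$.
\end{theorem}

Above the continuum we follow \cite{FK2} and \cite{FM} and use Shelah's non-structure theory. The next lemma is \cite[Lemma~6.4]{FK2}; its hypotheses say that the tuples $\bar a_x$ form a weakly $(\aleph_1,\theta)$-skeleton like chain in the sense of \cite{FS}.

\begin{lemma}\label{L.Shelah}
Suppose that $\kappa$ is uncountable, $\mathsf K$ is a class of \cstar-algebras of density character $\kappa$, and $\theta$ is a formula in two $n$-tuples of variables. Suppose that for every linear ordering $J$ of cardinality $\kappa$ some $B\in\mathsf K$ contains $n$-tuples of contractions $\bar a_x$, for $x\in J$, with the following properties.
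\begin{enumerate}
\item If $x<y$, then $\theta(\bar a_x,\bar a_y)=1$ and $\theta(\bar a_y,\bar a_x)=0$.
\item For every $\bar b\in B^n$ there is a countable $I\subseteq J$ such that $\theta(\bar a_x,\bar b)=\theta(\bar a_y,\bar b)$ and $\theta(\bar b,\bar a_x)=\theta(\bar b,\bar a_y)$ whenever $x<y$ and $[x,y]\cap I=\emptyset$.
\end{enumerate}
Then $\mathsf K$ contains $2^\kappa$ nonisomorphic algebras. \qed
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{T.many}]
Assume first that $\kappa\leq\fc$. Fix disjoint sets $N_n\subseteq\bbN$ with $|N_n|=n$. For a nonempty set $T$ of positive integers, let $Y(T)$ be the set of points of $[0,1]^\bbN$ supported in $N_n$ for some $n\in T$. This is a star. By the invariance of domain, it has an open subset homeomorphic to $\mathbb R^n$ if and only if $n\in T$.

Fix a collection of $\kappa$ such sets $T$, and let $\cT$ be one of its $2^\kappa$ nonempty subcollections. Take $X\subseteq\fc$ of cardinality $\kappa$ and a surjection $x\mapsto T(x)$ from $X$ onto $\cT$ with uncountable fibres. Let $B(\cT)$ be the algebra $B_X$ associated with the stars $Y_x=Y(T(x))$. By Proposition~\ref{P.absorb}, the subalgebras $B_Z$, for $Z\Subset X$, witness that it is a replica of $A$. Every subset of $B_X$ of cardinality less than $\kappa$ is included in $B_Z$ for some $Z\neq X$, and $B_Z\neq B_X$ by Proposition~\ref{P.extensions}. Thus the density character is $\kappa$.

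Suppose that $\Psi\colon B(\cT)\to B(\cT')$ is an isomorphism. A back-and-forth argument gives countable $Z$ and $Z'$ such that $\Psi$ maps $B_Z\subseteq B(\cT)$ onto $B_{Z'}\subseteq B(\cT')$. The fibres being uncountable, Proposition~\ref{P.extensions} implies $\cT=\cT'$. This completes the proof in the first case.

Now assume $A\cong A\otimes\cZ$. Fix an order zero map $\psi\colon M_2\to\cZ$ of norm one, and let $s=\sqrt\pi\,\psi(e_{11})$ and $c=\psi(e_{12}+e_{21})$. With $W=\exp(is\otimes s)$ we have
\begin{equation}\label{Eq.two}
\|[W(c\otimes1)W^*,1\otimes c]\|=2,
\end{equation}
because in the quotient $M_2\otimes M_2$ of $\cst(1,\psi[M_2])^{\otimes2}$ these two contractions become anticommuting unitaries.

Let $J$ be a linear ordering. For $F\Subset J$ let $D_F=A\otimes\bigotimes_{F\times\{0,1\}}\cZ$, and let $s_{x,i}$ and $c_{x,i}$ be the copies of $s$ and $c$ in the factor indexed by $(x,i)$. For $F\subseteq F'$ embed $D_F$ into $D_{F'}$ by $d\mapsto W_{FF'}(d\otimes1)W_{FF'}^*$, where
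\[
\textstyle W_{FF'}=\exp\bigl(i\sum\{s_{x,0}s_{y,1}\mid x\in F,\ y\in F'\setminus F,\ x<y\}\bigr).
\]
If $F\subseteq F'\subseteq F''$, then $W_{F'F''}W_{FF'}$ differs from $W_{FF''}$ by a unitary that involves only indices outside $F$, and hence commutes with $D_F$. We therefore have an inductive system; let $B(J)$ be its limit. The first-factor embedding of a separable $\cZ$-stable algebra $D$ into $D\otimes\cZ$ is approximately unitarily equivalent to an isomorphism (\cite[Theorem~2.2]{TW}), so $B(J)$ is a replica of $A$. The construction is functorial for order embeddings.

Fix a positive $a\in A$ of norm one and let $\bar a_x=(a\otimes c_{x,0},a\otimes c_{x,1})$, a pair in $D_{\{x\}}$. Let
\[
\theta((a_0,a_1),(b_0,b_1))=\tfrac12\|[a_0,b_1]\|.
\]
Computing in $D_{\{x,y\}}$ and using \eqref{Eq.two}, we see that (1) of Lemma~\ref{L.Shelah} holds. As $\theta(\bar a_y,\bar a_y)=0$, the pairs $\bar a_x$ are $1$-separated, and for infinite $J$ the density character of $B(J)$ is $|J|$. Every pair $\bar b$ lies in $B(I)$ for a countable $I\subseteq J$. If $[x,y]\cap I=\emptyset$, then functoriality gives an isomorphism from $B(I\cup\{x\})$ onto $B(I\cup\{y\})$ that fixes $\bar b$ and sends $\bar a_x$ to $\bar a_y$. Thus (2) holds as well, and Lemma~\ref{L.Shelah} applies.
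\end{proof}

\section{Order zero maps and commutators}\label{S.oz}

In this section we prove two elementary lemmas needed in \S\ref{S.stable}. Order zero maps are always completely positive and contractive. We use their correspondence with $^*$-homomorphisms from cones, their functional calculus, and the fact that the product of order zero maps with commuting ranges is an order zero map on the tensor product (\cite{WZ}). A contraction $x$ with $x^2=0$ determines an order zero map $\phi\colon M_2\to\cst(x)$ with $\phi(e_{12})=x$ and $\phi(1)=|x|+|x^*|$.

The first lemma is a variation on Winter's method for merging commuting order zero maps (\cite[\S 2]{Win}).

\begin{lemma}\label{L.sort}
Suppose that $\phi_1,\dots,\phi_r$ are order zero maps on $M_m$ with commuting ranges. Then there are order zero maps $\phi'_1,\dots,\phi'_r$ from $M_m$ into the \cstar-algebra generated by these ranges, again with commuting ranges, such that $\phi_i'(1)$ is the $i$th largest of $\phi_1(1),\dots,\phi_r(1)$, computed pointwise on their joint spectrum.
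\end{lemma}

\begin{proof}
A list of $r$ numbers can be sorted by a fixed sequence of steps, each of which replaces two entries by their maximum and minimum. We may therefore assume $r=2$. It suffices to treat the universal case, in which $\phi_1(x)(s,t)=sx\otimes1$ and $\phi_2(x)(s,t)=1\otimes tx$. These maps generate the algebra of all $f\in C([0,1]^2,M_m\otimes M_m)$ with $f(s,0)\in M_m\otimes1$, $f(0,t)\in1\otimes M_m$, and $f(0,0)=0$. Let $U_\lambda$, for $0\leq \lambda\leq1$, be a path of unitaries from $1$ to the flip. With $U=U_{t/(s+t)}$, let
\begin{align*}
\phi_1'(x)(s,t)&=\max(s,t)\,U(x\otimes1)U^*,\\
\phi_2'(x)(s,t)&=\min(s,t)\,U(1\otimes x)U^*.
\end{align*}
These functions tend to $0$ at the origin and satisfy the boundary conditions.
\end{proof}

The logarithmic bound in the next lemma is essential for Proposition~\ref{P.small}.

\begin{lemma}\label{L.log}
There is a constant $K_0$ with the following property. If $u$ and $w$ are unitaries and $0<\eta\leq 1/2$, then $wuw^*u^*-1$ is within $\eta$ of a left ideal of $\cst(u,w)$ generated by $\lceil K_0\log(1/\eta)\rceil$ contractions of square zero.
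\end{lemma}

\begin{proof}
Let $m$ be the least even number with $m\geq120/\eta$. Divide the circle into $m$ equal arcs $I_i$, indexed cyclically. Take the piecewise linear partition of unity subordinate to the sets $I_i\cup I_{i+1}$, and apply it to $w$ to obtain elements $f_i$. With $y=wu-uw$ we have $y=\sum_{i,j}f_iyf_j$.

Since $y=(w-\lambda)u-u(w-\lambda)$ for every scalar $\lambda$, the terms with $j-i\in\{0,\pm1\}$ have norm at most $6\pi/m$. Group them according to $j-i$ and the parity of $i$. Within each of the six groups the terms have orthogonal left supports and orthogonal right supports. The sum of all these terms therefore has norm at most $36\pi/m<\eta$.

Say that a red--blue colouring of the arcs \emph{separates} one of the remaining pairs $(i,j)$ if $I_i$ and $I_{i+1}$ are red while $I_j$ and $I_{j+1}$ are blue. A random colouring separates a given pair with probability $1/16$. Hence if $m^2(15/16)^n<1$, then there are $n$ colourings such that each remaining pair is separated by one of them. Let $x_t$ be the sum of $f_iyf_j$ over the pairs first separated by the $t$th colouring. Then $x_t^2=0$ and $y\approx_\eta\sum_tx_t$. Therefore
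\[
\textstyle wuw^*u^*-1=y(uw)^*\approx_\eta\sum_t(uw)^*\cdot(uw)x_t(uw)^*,
\]
and suitable multiples of the elements $(uw)x_t(uw)^*$ are as required.
\end{proof}

\section{$\cZ$-stability}\label{S.stable}

We now turn to the other half of Theorem~\ref{T.1}. Following \cite{HO}, a unital \cstar-algebra $A\neq\bbC$ is \emph{tracially $\cZ$-absorbing} if for all $m\geq 1$, $G\Subset A$, $\e>0$, and nonzero positive $h\in A$ there is an order zero map $\phi\colon M_m\to A$ such that $1-\phi(1)\precsim h$ and $\|[\phi(x),a]\|<\e$ for all $a\in G$ and all contractions $x$. A simple algebra with this property has strict comparison, and if it is also separable and nuclear then it is $\cZ$-stable (\cite[Theorems~3.3 and~4.1]{HO}).

\begin{theorem}\label{T.stable}
If a unital, simple, separable \cstar-algebra $A$ has a replica $B$ of cardinality greater than $\fc$, then $A$ is tracially $\cZ$-absorbing.
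\end{theorem}

The proof takes up the rest of this section. Fix $A$ and $B$ as in the statement, and identify $A$ with a member of the directed family that defines $B$. Lemma~\ref{L.intertwining} has the following immediate consequence.
\begin{enumerate}
\item[($*$)] For all $G\Subset B$ and $\e>0$ there is a separable $C\subseteq B$ such that every finite tuple in $B$ can be conjugated to within $\e$ of a tuple in $C$ by a $(G,\e)$-central unitary. If $G\subseteq A$, then we can take $C=A$.
\end{enumerate}

\begin{lemma}\label{L.partition}
Fix $G\Subset B$, $\e>0$, and $N\geq1$.
\begin{enumerate}
\item $B^N$ is a countable union of sets $\cQ$ such that for all $z$ and $z'$ in $\cQ$ some $(G,\e)$-central unitary $w$ satisfies $wzw^*\approx_\e z'$.
\item $B^N$ is a countable union of sets $\cQ$, each equipped with a finite set $G'\supseteq G$, such that the following holds. If $z\in\cQ$ and $w$ is a $(G',\e)$-central unitary, then for some $(G,\e)$-central unitary $u$ the commutator $v=wuw^*u^*$ satisfies $vzv^*\approx_{3\e}wzw^*$.
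\end{enumerate}
\end{lemma}

\begin{proof}
Take $C$ as in ($*$). For $a$ in a countable dense subset of $C^N$, let $\cQ_a$ be the set of all $z$ such that $u^*zu\approx_\e a$ for some $(G,\e)$-central $u$. These sets cover $B^N$. Let $G'$ consist of $G$ and the entries of $a$. Then
\[
vzv^*\approx_\e wuw^*awu^*w^*\approx_\e wuau^*w^*\approx_\e wzw^*,
\]
which proves (2). For (1) use the same sets with $\e/2$ in place of $\e$. If $u$ and $u'$ witness that $z$ and $z'$ belong to $\cQ_a$, take $w=u'u^*$.
\end{proof}

\begin{definition}
A tuple $z=(z_1,\dots,z_N)$ of contractions in $B$ is \emph{movable over} $S\subseteq B$ if for all $G\Subset S$ and $\e>0$ there is a $(G,\e)$-central unitary $w$ such that
\[
\textstyle\sum_l|z_l-wz_lw^*|^2\geq2.
\]
A set of $N$-tuples is \emph{large} if for every countable $S\subseteq B$ it contains a tuple movable over $S$.
\end{definition}

A countable union of sets that are not large is not large, since the union of the witnessing sets $S$ is countable. The following lemma is the only place where the cardinality of $B$ is used.

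\begin{lemma}\label{L.large}
For some $N$, the set of all $N$-tuples of contractions in $B$ is large.
\end{lemma}

\begin{proof}
Otherwise there is a countable $S$ over which no tuple of any length is movable. Write $S$ as an increasing union of finite sets $G_k$. For each $k$, apply Lemma~\ref{L.partition}~(1) to $G_k$ and $1/k$ to partition the unit ball of $B$ into countably many pieces. The unit ball has more than $\aleph_0^{\aleph_0}$ elements, so two distinct contractions $x$ and $x'$ lie in the same piece for every $k$.

As $B$ is simple and unital, there are contractions $d_1,\dots,d_m$ (with repetitions allowed) such that $\sum_j|(x-x')d_j|^2\geq5$. Given $G\Subset S$ and $\e>0$, choose a $(G,\e)$-central $w$ with $wxw^*$ so close to $x'$ that $\sum_j|(x-wxw^*)d_j|^2\geq4$. We have
\[
(x-wxw^*)d=(xd-wxdw^*)-wxw^*(d-wdw^*),
\]
and $|a-b|^2\leq2|a|^2+2|b|^2$ for all $a$ and $b$. Hence the tuple $(d_1,\dots,d_m,xd_1,\dots,xd_m)$ is movable over $S$; contradiction.
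\end{proof}

Fix $N$ as in Lemma~\ref{L.large} and a nonprincipal ultrafilter $\cU$ on $\bbN$. The next proposition extracts everything we need from $B$ as a statement about the ultrapower $A_\cU$.

\begin{proposition}\label{P.chain}
For every $L\geq1$ and every separable $C\subseteq A_\cU$ there are $N$-tuples of contractions $z_i$ and unitaries $u_i$ and $w_i$ in $A_\cU$, for $1\leq i\leq L$, such that the following holds with $v_i=w_iu_iw_i^*u_i^*$.
\begin{enumerate}
\item Both $u_i$ and $w_i$ commute with $C$, with $z_j$ for $j<i$, and with $u_j$ and $w_j$ for $j\leq i-2$.
\item $v_iz_iv_i^*=z_{i+1}$ for $i<L$.
\item $\sum_l|z_{L,l}-v_Lz_{L,l}v_L^*|^2\geq1$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first work in $B$, with $G\Subset A$ in place of $C$ and with a small $\e>0$. Let $\cP_0$ be the set of all $N$-tuples of contractions. At stage $i\geq 1$, let $G_i$ consist of $G$, the entries of $z_j$ for $j<i$, and $u_j$ and $w_j$ for $j\leq i-2$. Choose a large $\cP_i\subseteq\cP_{i-1}$ that is included in one of the sets provided by Lemma~\ref{L.partition}~(2) for $G_i$, with the associated finite set $G_i'$, and also in one of the sets provided by Lemma~\ref{L.partition}~(1) for $G_i'$. Choose $z_i\in\cP_i$ movable over $G_i'$.

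If $i>1$, then $z_{i-1}$ and $z_i$ both belong to $\cP_{i-1}$. We can therefore finish stage $i$ by choosing $(G_{i-1},\e)$-central unitaries $u_{i-1}$ and $w_{i-1}$ such that $v_{i-1}z_{i-1}v_{i-1}^*\approx_{4\e}z_i$.

After stage $L$, let $w_L$ be a $(G_L',\e)$-central unitary witnessing the movability of $z_L$, and obtain $u_L$ from Lemma~\ref{L.partition}~(2). If $\e$ is small enough, then the sum in (3) is at least $3/2$.

By ($*$), these finitely many elements can be conjugated arbitrarily close to $A$ by a unitary that is as central for $G$ as we like. Hence $A$ itself contains contractions and unitaries that satisfy (3), and satisfy (1) for $G$ and (2) up to any prescribed error. Applying this in each coordinate of $A_\cU$ completes the proof.
\end{proof}

Let $F=A_\cU\cap A'$. A positive $a\in A_\cU$ is \emph{$M$-full} if $[1]\leq M[a]$ in $\Cu(A_\cU)$. It is \emph{full} if it is $M$-full for some $M$, or equivalently, if no nonzero representation of $A_\cU$ annihilates it. Even for elements of $F$, fullness always refers to $A_\cU$. We will use two standard facts.
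\begin{enumerate}
\item[(F1)] If $k[a]\leq l[b]$, then there is a separable $C\subseteq A_\cU$ such that $k[az]\leq l[bz]$ for every positive $z\in A_\cU\cap C'$. Indeed, let $C$ be generated by $a$, $b$, and the entries of matrices witnessing the subequivalence. In particular, the product of an $M$-full element and an $M'$-full element that commutes with a suitable $C$ is $MM'$-full.
\item[(F2)] If $E$ and $C$ are separable \cstar-subalgebras of $A_\cU$ and $A\subseteq E$, then some $^*$-homomorphism from $E$ into $A_\cU$ fixes $A$ pointwise and sends $E\cap F$ into $F\cap C'$. This is the usual reindexing argument (see \cite[\S 1]{Kir}). Thus any finitely many elements of $F$ have a \emph{copy} in $F\cap C'$, in which $M$-full elements remain $M$-full.
\end{enumerate}

\begin{proposition}\label{P.cover}
There is a constant $K_1$ with the following property. Suppose that $M\geq2$, $h\in A_\cU$ is $M$-full, $C\subseteq A_\cU$ is separable, and $n=\lceil K_1\log M\rceil$. Then there are order zero maps $\phi_1,\dots,\phi_n\colon M_2\to A_\cU\cap C'$ and $\delta>0$ such that
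\[
\textstyle(\delta-\sum_t\phi_t(1))_+\precsim h.
\]
\end{proposition}

\begin{proof}
Choose $b_1,\dots,b_M\in h^{1/2}A_\cU$ with $\sum_jb_j^*b_j=1$. We may assume that they belong to $C$. Let $L=2MN+1$ and $\eta=1/(200L^3)$, and apply Proposition~\ref{P.chain}. For each $i$, Lemma~\ref{L.log} gives square-zero contractions $x_{i,t}\in\cst(u_i,w_i)$, for $t\leq\lceil K_0\log(1/\eta)\rceil$, such that $v_i-1$ is within $\eta$ of the left ideal they generate.

Fix $t$ and the parity of $i$. The order zero maps associated with the corresponding $x_{i,t}$ have commuting ranges, so Lemma~\ref{L.sort} gives one order zero map $\phi$ into $A_\cU\cap C'$ with $\phi(1)\geq|x_{i,t}|$ for all these $i$. Altogether we obtain $2\lceil K_0\log(1/\eta)\rceil$ maps. This is at most $n$ for a suitable $K_1$ that depends only on $N$. Add zero maps to have exactly $n$ of them, and let $c=\sum_t\phi_t(1)$.

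Enumerate the pairs $(j,l)$ with $1\leq j\leq M$ and $1\leq l\leq N$ as $(j(i),l(i))$, for odd $i<L$, and let
\[
\textstyle y_i=b_{j(i)}(z_{i,l(i)}-z_{i+1,l(i)}),\qquad y=\sum_iy_i.
\]

\begin{claim}
The element $y^*y+c$ is invertible.
\end{claim}

\begin{proof}
Otherwise, in some unital representation of $A_\cU$ there is a unit vector $\xi$ with $y\xi=0$ and $c\xi=0$. Then $x_{i,t}\xi=0$ for all $i$ and $t$, hence $\|v_i^*\xi-\xi\|=\|v_i\xi-\xi\|\leq\eta$ for all $i$.

If $i<k<L$ are odd, then $v_k$ commutes with $y_i$. Thus $y_i^*y_k=T-v_kTv_k^*$ for $T=y_i^*b_{j(k)}z_{k,l(k)}$. As $\|T\|\leq2$, we have $|\langle y_k\xi,y_i\xi\rangle|\leq4\eta$. Expanding $\|y\xi\|^2=0$ now gives $\|y_i\xi\|\leq2L\sqrt\eta$ for every odd $i<L$.

Fix such $i$, write $j=j(i)$ and $l=l(i)$, and let $y_i'=b_j(z_{i,l}-z_{L,l})$. The unitary $v_{L-1}\cdots v_{i+1}$ conjugates $y_i$ to $y_i'$, and its adjoint moves $\xi$ by at most $L\eta$. Hence $\|y_i'\xi\|\leq\|y_i\xi\|+2L\eta$. Since $v_L$ commutes with $b_j$ and $z_i$,
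\begin{align*}
\|b_j(z_{L,l}-v_Lz_{L,l}v_L^*)\xi\|&=\|(y_i'-v_Ly_i'v_L^*)\xi\|\\
&\leq2\|y_i'\xi\|+2\eta\leq10L\sqrt\eta.
\end{align*}
Add the squares over all pairs $(j,l)$. By $\sum_jb_j^*b_j=1$ and (3) of Proposition~\ref{P.chain} we obtain $1\leq100L^3\eta=1/2$; contradiction.
\end{proof}

Choose $\delta>0$ with $y^*y+c\geq2\delta$ and let $e=(\delta-c)_+$. Then $ece\leq\delta e^2$, hence $\delta e^2\leq ey^*ye$. As $y\in h^{1/2}A_\cU$, we have $e\precsim y^*y\precsim h$.
\end{proof}

The next lemma gives a version, relative to $A_\cU$, of the $2$-splitting property from~\cite{KR}.

\begin{lemma}\label{L.split}
There is $N_0\geq 2$ such that for every $s$ the algebra $F$ contains $2^s$ orthogonal $N_0^s$-full positive contractions.
\end{lemma}

\begin{proof}
By (F1) and (F2) it suffices to find two orthogonal full positive contractions in $F$, and then take products of $s$ successive copies of them.

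Proposition~\ref{P.chain} with $L=1$ gives unitaries $u$ and $w$ in $F$ that do not commute in any nonzero representation of $A_\cU$. Since fullness is an open condition, $c=(|wu-uw|-2\delta)_+$ is full for some $\delta>0$. Let $\gamma=\delta^2/288$ and let $r>16/\gamma$ be a multiple of $12$. By (F1) and (F2) there are copies $(u_i,w_i,c_i)$ of $(u,w,c)$, for $1\leq i\leq r$, such that the algebras $D_i=\cst(u_i,w_i)$ commute with one another and $c_1\cdots c_r$ is full. Let
\[
\textstyle T=|r^{-1}\sum_iw_i|^2.
\]
We will prove that the positive and negative parts of $\cos(2\pi T/\gamma)$ are full.

Let $\rho$ be a nonzero representation of $A_\cU$ and $D=\cst(\bigcup_i D_i)$. Since $\rho(c_1\cdots c_r)\neq0$, some irreducible representation $\sigma$ of $D$ vanishes on $D\cap\ker\rho$ and satisfies $\sigma(c_i)\neq0$ for all $i$. Then $\|[\sigma(w_i),\sigma(u_i)]\|>2\delta$, so the spectrum $S_i$ of $\sigma(w_i)$ contains points $s_i$ and $s_i'$ with $|s_i'-s_i|>\delta$. The algebras $\sigma[D_i]''$ are commuting factors, hence a product of nonzero elements, one from each, is nonzero. The joint spectrum of the $\sigma(w_i)$ is therefore $\prod_iS_i$. Changing one coordinate at a time shows that the spectrum of $\sigma(T)$ has no gaps longer than $4/r$.

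At least $r/6$ of the numbers $(s_i'-s_i)/r$ lie in one sector of angle $\pi/3$. Form two disjoint groups of $r/12$ of these, with sums $\alpha$ and $\beta$, and let $\mu=r^{-1}\sum_is_i$. Then
\[
|\mu+\alpha+\beta|^2-|\mu+\alpha|^2-|\mu+\beta|^2+|\mu|^2=2\operatorname{Re}(\alpha\bar\beta)\geq2\gamma,
\]
and the four squares on the left belong to the spectrum of $\sigma(T)$. This spectrum thus has diameter at least $\gamma$ and gaps shorter than $\gamma/4$, so $\cos(2\pi t/\gamma)$ takes both signs on it. Therefore $\rho$ annihilates neither of our two elements.
\end{proof}

\begin{lemma}\label{L.almost}
For every $m$ there is $N_1$ such that for every $k$ some order zero map $\phi\colon M_m\to F$ satisfies $k[1-\phi(1)]\leq N_1[1]$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{L.log}, with a small $\eta$, to the unitaries $u$ and $w$ from the previous proof. This gives square-zero contractions $x_1,\dots,x_n\in F$ such that $\sum_t|x_t|$ is full. By Lemma~\ref{L.split} there are orthogonal full positive contractions $p_1,\dots,p_n$ in $F$. After replacing the $x_t$ by a copy, we may assume by (F1) that they commute with all the $p_t$ and that $|x_t|$ belongs to the ideal generated by $p_t|x_t|$. Then $x=\sum_tp_tx_t$ is a square-zero contraction and $|x|$ is full.

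We thus have an order zero map $M_2\to F$ whose value at $1$ is full. Multiplying $j$ successive copies of it, where $2^j\geq m$, and restricting to a corner of $M_{2^j}$, we obtain an order zero map $\psi_0\colon M_m\to F$ with $\psi_0(1)$ full. Fix $\delta>0$ and $N_1$ such that $c=(\psi_0(1)-\delta)_+$ is $N_1$-full. Let $\psi$ be the result of applying $t\mapsto\min(1,t/\delta)$ to $\psi_0$, and let $e=1-\psi(1)$. Then $ec=0$.

Take successive copies $(\psi_i,c_i,e_i)$, for $1\leq i\leq k$, each commuting with the earlier ones and with the witnesses to the fullness of the earlier $c_j$. By (F1), for every $i$
\[
[e_1\cdots e_k]\leq[e_{i+1}\cdots e_k]\leq N_1[c_ie_{i+1}\cdots e_k].
\]
The elements $c_ie_{i+1}\cdots e_k$ are orthogonal, hence $k[e_1\cdots e_k]\leq N_1[1]$. Lemma~\ref{L.sort} gives an order zero map $\phi$ with $1-\phi(1)=\min_ie_i$, and this element is Cuntz equivalent to $e_1\cdots e_k$.
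\end{proof}

In the following proof we cut $h$ into $2^s$ pieces. Their fullness constants grow exponentially in $s$, but the bound in Proposition~\ref{P.cover} is logarithmic, and as a result only $O(s^2)$ of the pieces get used.

\begin{proposition}\label{P.small}
For every nonzero positive $h\in A$ and every $N_1\geq 1$ there is $k$ such that every positive $a\in A_\cU$ with $k[a]\leq N_1[1]$ satisfies $a\precsim h$.
\end{proposition}

\begin{proof}
Since $A$ is simple, $[1]\leq M_0[h]$ holds in $\Cu(A)$ for some $M_0$. For $s\geq 1$ let
\[
M=M_0N_0^s,\qquad n=\lceil K_1\log M\rceil,\qquad j=\lceil\log_2(N_1M)\rceil.
\]
Both $n$ and $j$ are $O(s)$, so we can fix $s$ such that $n+nj\leq2^s$. Let $k=2^j$. Multiplying $h$ by the elements given by Lemma~\ref{L.split}, we obtain orthogonal $M$-full elements $h_1,\dots,h_{n+nj}$ with $\sum_i[h_i]\leq[h]$.

Suppose that $k[a]\leq N_1[1]$. Then $k[a]\leq N_1M[h_t]\leq k[h_t]$ for $t\leq n$. Let $C$ be a separable algebra that satisfies (F1) for these $n$ inequalities. Apply Proposition~\ref{P.cover} successively to $h_{n+i}$, for $1\leq i\leq nj$. We obtain order zero maps $\phi_{i,t}\colon M_2\to A_\cU\cap C'$, for $t\leq n$, and $\delta_i>0$, such that maps with distinct first indices have commuting ranges and
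\[
\textstyle e_i=(\delta_i-c_i)_+\precsim h_{n+i},\quad\text{where }c_i=\sum_t\phi_{i,t}(1).
\]

For each $t$, apply Lemma~\ref{L.sort} to $\phi_{1,t},\dots,\phi_{nj,t}$ and multiply the first $j$ of the resulting maps. This gives an order zero map $\psi_t\colon M_k\to A_\cU\cap C'$ such that $\psi_t(1)$ dominates the product of any $j$ of the elements $\phi_{i,t}(1)$ with distinct indices $i$. Now expand $c_1\cdots c_{nj}$ into monomials $\prod_i\phi_{i,t(i)}(1)$. In each monomial some value $t$ occurs at least $j$ times, and therefore
\[
\textstyle c_1\cdots c_{nj}\leq n^{nj}\sum_t\psi_t(1).
\]
All the $e_i$ and $c_i$ commute with one another, and each $e_i+c_i$ is invertible. Hence $\sum_ie_i+c_1\cdots c_{nj}$ is invertible, and so is $\sum_ie_i+\sum_t\psi_t(1)$. Since $a$ commutes with all summands,
\[
\textstyle[a]\leq\sum_i[e_i]+\sum_t[a\psi_t(1)].
\]
By (F1),
\[
[a\psi_t(1)]=k[a\psi_t(e_{11})]\leq k[h_t\psi_t(e_{11})]=[h_t\psi_t(1)]\leq[h_t].
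\]
Therefore $[a]\leq\sum_i[h_i]\leq[h]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.stable}]
Clearly $A\neq\bbC$. Fix $m$ and a nonzero positive $h\in A$. Take $N_1$ from Lemma~\ref{L.almost} and then $k$ from Proposition~\ref{P.small}. Together they give an order zero map $\phi\colon M_m\to F$ with $1-\phi(1)\precsim h$ in $A_\cU$. By the projectivity of the cone over $M_m$, it lifts to a sequence of order zero maps $\phi_i\colon M_m\to A$. For $\cU$-many $i$ we have $(\frac12-\phi_i(1))_+\precsim h$ in $A$. With $g(t)=\min(1,2t)$, these $i$ satisfy
\[
1-g(\phi_i)(1)=2(\tfrac12-\phi_i(1))_+\precsim h.
\]
The maps $g(\phi_i)$ represent $g(\phi)$, whose range is included in $F$. Thus $\cU$-many of them are as central as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.1} and Theorem~\ref{T.2}~(1)]
There are at most $2^\kappa$ nonisomorphic \cstar-algebras of density character $\kappa$, and a unital, simple, infinite-dimensional \cstar-algebra is not of type I. Theorem~\ref{T.1} therefore follows from Theorem~\ref{T.many}, Theorem~\ref{T.stable}, and \cite[Theorem~4.1]{HO}.

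For Theorem~\ref{T.2}~(1), apply Theorem~\ref{T.many} and Lemma~\ref{L.invariants} to $A\otimes\cZ$ if it has the same Elliott invariant as $A$. This covers the matrix algebras and the compact operators. In the remaining case $\kappa\leq\fc$ and $A$ is not of type I, and we apply them to $A$.
\end{proof}

\section{Non-existence}\label{S.Cu}

In this section we prove Theorem~\ref{T.2}~(2), using the divisibility numbers of Robert and R\o rdam. For a unital $B$, let $\wDiv_m(B)$ be the least $n$ for which there are $x_1,\dots,x_n\in\Cu(B)$ with $mx_t\leq[1]$ for all $t$ and $[1]\leq\sum_tx_t$. This number cannot increase along unital $^*$-homomorphisms, and it is finite if $B$ has no nonzero representations of dimension less than $m$ (\cite[\S 5]{RR}).

\begin{lemma}\label{L.ER}
There is a function $g\colon\bbN\to\bbN$ such that every unital, simple $B$ of cardinality greater than $\fc$ satisfies $\wDiv_m(B)\leq g(m)$ for all large enough $m$.
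\end{lemma}

\begin{proof}
Let $U_N$ be the universal unital \cstar-algebra generated by contractions $b_i$, $c_{ijl}$, and $d_{ijl}$, for $i<j$ in $\bbN$ and $1\leq l\leq N$, subject to the relations
\[
\textstyle\sum_lc_{ijl}(b_i-b_j)d_{ijl}=1.
\]
In every nonzero representation the $b_i$ are $1/N$-separated, so no such representation is finite-dimensional. Hence $g(m)=\max_{N\leq m}\wDiv_m(U_N)$ is finite.

Colour each pair of distinct contractions in $B$ by the least $N$ for which their difference satisfies a relation of the above form. By the Erd\H os--Rado theorem $\fc^+\to(\aleph_1)^2_{\aleph_0}$, there is an infinite homogeneous set. It gives a unital $^*$-homomorphism from some $U_N$ into $B$, and the inequality follows for $m\geq N$.
\end{proof}

\begin{lemma}\label{L.generators}
If $\wDiv_m(B)\leq n$, then some $2n(m+1)$ self-adjoint elements of $B$ generate a unital \cstar-subalgebra with no nonzero representations of dimension less than $m$.
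\end{lemma}

\begin{proof}
Since $[1]$ is compact and $x_t\leq[1]$, we can find positive $a_t\in B$ and $\delta>0$ such that $m[a_t]\leq[1]\leq\sum_t[(a_t-\delta)_+]$. Hence there are $r_{t,1},\dots,r_{t,m}$ and $y_t$ in $B$, for $t\leq n$, such that
\[
\textstyle r_{t,i}^*r_{t,j}=\delta_{ij}(a_t-\delta)_+,\qquad\sum_ty_t^*(a_t-\delta)_+y_t=1.
\]
In a nonzero representation of the algebra generated by these elements we have $r_{t,1}\xi\neq0$ for some $t$ and some vector $\xi$. The $m$ vectors $r_{t,i}\xi$ are then nonzero and orthogonal.
\end{proof}

The algebra $V$ is a Villadsen algebra of the second type (\cite{Vil2}) with rapidly growing parameters. Algebras of this type were used to obtain failures of divisibility in \cite{RR} and \cite{KR}, and of single generation in \cite{ELN}.

\begin{proof}[Proof of Theorem~\ref{T.2}~(2)]
We define compact connected manifolds $X_j$ and Hermitian vector bundles $E_j$ of rank $r_j$ over them. Let $X_1$ be a point and $r_1=1$. Given $X_j$ and $E_j$, choose $n_j\geq2(r_j+2)g(r_j+1)$ larger than all earlier $n_i$, and a nonempty $S_j\Subset X_j$ whose projection to $X_i$ is $1/j$-dense for every $i\leq j$. With $k_j=|S_j|r_j$, let
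\[
X_{j+1}=X_j\times\bbC\mathrm P^{n_jr_jk_j},\qquad E_{j+1}=E_j\oplus L_j^{\oplus k_j},
\]
where $L_j$ is the tautological line bundle on the new factor and pullbacks are suppressed. Let $V_j$ be the algebra of continuous endomorphisms of $E_j$, embedded into $V_{j+1}$ by
\[
\textstyle a\mapsto a\oplus\bigl(\bigoplus_{s\in S_j}a(s)\bigr)\otimes1_{L_j}.
\]
Every nonzero element of $V_j$ vanishes nowhere at some later stage, so the inductive limit $V$ is simple. It is infinite-dimensional because $r_j\to\infty$.

\begin{claim}
For every $j$, any $n_j$ self-adjoint elements of $V$, or of an ultrapower of $V$, generate a unital \cstar-subalgebra that has a unital representation on $\bbC^{r_j}$.
\end{claim}

\begin{proof}
This property passes to unital subalgebras. It also passes to ultraproducts, since one can lift the elements and take the ultralimit of the representations. As $V$ embeds into an ultraproduct of the $V_i$, it suffices to verify the property for $V_i$ with $i>j$.

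Restrict to the fibre of $X_i$ over a point of $X_j$. There $E_i=\bbC^{r_j}\oplus E'$, with $E'=\bigoplus_{j\leq l<i}L_l^{\oplus k_l}$. The off-diagonal corners of our $n_j$ elements form a section of $(E')^{\oplus n_jr_j}$. The Euler class of this bundle is $\prod_le(L_l)^{n_jr_jk_l}$, which is nonzero because $n_jr_j\leq n_lr_l$. The section therefore vanishes at some point, and at this point $\bbC^{r_j}$ is a common invariant subspace.
\end{proof}

Suppose that $B$ is as in either assertion of the theorem. Then $B$ is simple, since $\Cu$ determines the lattice of ideals. It either has the same divisibility numbers as $V$ or embeds unitally into an ultrapower of $V$. In both cases the claim and Lemma~\ref{L.generators} imply $\wDiv_{r_j+1}(B)>g(r_j+1)$ for every $j$. By Lemma~\ref{L.ER}, the cardinality of $B$ is~$\fc$.
\end{proof}

\section{Concluding remarks}\label{S.concluding}

Our results are theorems of ZFC, but they locate the point at which additional axioms become relevant. For a Villadsen algebra, or for R\o rdam's algebra, the existence of a replica of density character $\aleph_2$ is equivalent to the failure of the Continuum Hypothesis. So is the assertion that every unital, simple, nuclear, separable, infinite-dimensional \cstar-algebra shares $(\Cu,[1])$ with a unital \cstar-algebra of density character $\aleph_2$.

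Neither unitality nor simplicity can be dropped from Theorem~\ref{T.1}. For every separable $A$ and every infinite $\kappa$, the algebra $A\otimes\cK(\ell_2(\kappa))$ is a replica of $A\otimes\cK(\ell_2)$, and the unitization of $\cK(\ell_2(\kappa))$ is a replica of the unitization of $\cK(\ell_2)$.

Theorems~\ref{T.many} and~\ref{T.stable} also determine the number of replicas of many non-nuclear algebras. For example, $\cst_r(\mathbb F_2)$ is not tracially $\cZ$-absorbing, because the free group factor does not have property $\Gamma$. It therefore has $2^\kappa$ replicas of density character $\kappa$ if $\aleph_1\leq\kappa\leq\fc$, and none if $\kappa>\fc$.

\begin{question}\label{Q.main}
Suppose that $A$ is unital, simple, and separable, and that $\kappa>\fc$.
\begin{enumerate}
\item If $A$ is nuclear and $K_0(A)$ is not weakly unperforated, can a unital, simple, nuclear \cstar-algebra of density character $\kappa$ have the Elliott invariant of $A$?
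\item If $A$ is tracially $\cZ$-absorbing but not nuclear, does it have a replica of density character $\kappa$?
\end{enumerate}
\end{question}

The invariants in Question~\ref{Q.main}~(1) are the only unital ones for which the question of Farah and Manhal is not settled by Theorem~\ref{T.2}. By Theorem~\ref{T.stable}, an algebra that gives a positive answer cannot be a replica of any separable \cstar-algebra. The proof of that theorem relies on the approximate innerness of the connecting maps, and we do not know whether the agreement of K-theory and traces can serve in its place.

\end{document}
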